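# The Hodge Numbers of Nearly Nef Divisors of Toric Complete Intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a combinatorial formula for the cohomology of a class of divisors, in general non-reduced, of complete intersections in toric varieties. Let $X$ be cut out of a complete simplicial toric variety by nef Cartier divisors, meeting the torus orbits properly. Let $D$ be the restriction of a toric divisor whose coefficients exceed those of some nef $\mathbb Q$-divisor by amounts in $[0,1]$. We express each $h^i(\mathcal O_X(-D))$ as a sum of lattice point counts multiplied by simplicial Betti numbers. The dimension and codimension are arbitrary, and $X$ may be singular. For square-free $D$, the numbers $h^i(\mathcal O_D)$ are the Betti numbers of a CW complex. This extends the theorem of Braun, Long, McAllister, Stillman and Sung on threefold hypersurfaces, and proves their fourfold conjecture with vanishing correction term. We exhibit $2^{112}$ non-reduced rigid divisors in a threefold with $h^{1,1}=491$, and show that the interval $[0,1]$ cannot be replaced by $[0,2]$.

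## 1 Introduction

In compactifications of type IIB string theory, M-theory and F-theory, branes wrapped on divisors of a Calabi-Yau manifold $X$ generate a superpotential for the Kähler moduli. Whether a divisor $D$ contributes is decided by counting fermion zero modes, and the first input to this count is the list of Hodge numbers $h^i(\mathcal O_D)$. In the setting treated by Witten [2], a smooth divisor contributes if it is *rigid*, that is, if $h^\bullet(\mathcal O_D)=(1,0,\dots,0)$. One would like to read these numbers from the polytopes that define $X$.

Braun, Long, McAllister, Stillman and Sung [1] did so under three restrictions: $X$ is a threefold, $X$ is a toric hypersurface, and $D$ is a square-free sum of prime toric divisors. They built a CW complex $\mathscr P_D$, the puff complex, and proved that $h^i(\mathcal O_D)=h_i(\mathscr P_D)$. For fourfolds they conjectured that
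$$h^\bullet(\mathcal O_D)=h_\bullet(\mathscr P_D)-(0,k(D),k(D),0)\tag{1}$$
for some $k(D)\ge0$ [1, Conjecture 14]. They left divisors with multiplicities as an open problem.

All three restrictions matter in applications. For example, the F-theory uplifts of Hassfeld and Moritz [3] are fourfolds of codimension two. Beyond threefolds, formulas and algorithms are available for prime toric divisors [1, 4, 5, 6]. For divisors with multiplicities, Gendler, Sheridan, Stillman and Wu [7] give an algorithm for global sections on toric hypersurfaces. Constantin, Lukas and Sheridan [8] compute global sections of big divisors from birational models of $X$, and Wang [9] derives cohomology formulas for particular threefolds in products of projective spaces.

We remove the first two restrictions and weaken the third. Call a toric divisor *nearly nef* if it is a nef $\mathbb Q$-divisor plus a toric boundary with coefficients in $[0,1]$. This class contains all square-free divisors, together with divisors of arbitrarily high multiplicity. Our main result, Theorem 5, computes every cohomology group of $\mathcal O_X(-D)$ for nearly nef $D$, on a nef complete intersection of any dimension and codimension. The equations need only meet the torus orbits properly. For square-free divisors we obtain Theorem 13, which gives (1) with $k(D)=0$, and its analogue in every dimension.

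As in [1], we resolve by a Mayer-Vietoris complex indexed by the fan. Instead of examining the differentials of its spectral sequence, we split the whole diagram of cochain complexes into elementary pieces. Each piece comes from a top-degree class on a smaller complete intersection. Such a class dies on every subvariety of lower dimension, and this provides the homotopies needed for the splitting. The topology of matroids then shows that the pieces account for all of the cohomology.

Several ingredients are known. Koszul complexes and the defects $\dim\sum_{j\in J}\Delta_j-|J|$ go back to Khovanskii [10] and Batyrev-Borisov [11], and the Hodge numbers of $X$ itself can be computed by the algorithms of [12]. Clearing denominators with a toric cover is standard; see [13]. For a reduced divisor with simple normal crossings, Hodge theory shows that the Mayer-Vietoris spectral sequence degenerates at $E_2$ [14, 15]. Combined with the stratification in [1], this gives another route to (1) for smooth hypersurfaces. To our knowledge, the formula for complete intersections and non-reduced divisors, and the splitting behind it, are new.

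We do not obtain a formula for all effective divisors. Proposition 15 shows that none can hold uniformly for smooth nondegenerate hypersurfaces, since $h^i(\mathcal O_{2E})$ can depend on the equation of $X$ even for a rigid prime toric divisor $E$. We also do not count the additional zero modes that singular divisors may carry [16].

In §2 we introduce the combinatorial data. In §3 we prove the main theorem and specialize it to square-free divisors. Examples follow in §4, and conclusions in §5. Appendix A establishes two exact sequences, and Appendix B proves the lemma on matroids.

## 2 Notation and Preliminaries

### 2.1 Polytopes and complete intersections

We work over $\mathbb C$. Let $V$ be a complete simplicial toric variety with character lattice $M$, fan $\Sigma$, primitive ray generators $u_1,\dots,u_r$ and toric divisors $\widehat D_1,\dots,\widehat D_r$. We identify a cone $\sigma$ with the set of indices of its rays, so the zero cone is $\emptyset$. The corresponding orbit is $O_\sigma$, with closure $V_\sigma$. For $G\subseteq\{1,\dots,r\}$ put
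$$\Sigma_G=\{\sigma\in\Sigma:\sigma\subseteq G\},\qquad \widehat D_G=\sum_{i\in G}\widehat D_i .$$

A nef $\mathbb Q$-divisor $A=\sum\alpha_i\widehat D_i$ has the polytope
$$P=\{m\in M_{\mathbb R}:\langle m,u_i\rangle\ge-\alpha_i\text{ for all }i\}.$$
A cone $\sigma$ selects the nonempty face $P^\sigma$ on which the inequalities with $i\in\sigma$ are equalities. Every nonempty face arises in this way. The face $P^\sigma$ shrinks as $\sigma$ grows, and $(P+P')^\sigma=P^\sigma+P'^\sigma$. We write $\ell^*(\Theta)$ for the number of points of $M$ in the relative interior of $\Theta$. A point is its own relative interior.

We use three standard facts [17, §6.2 and §9.2]. Here $L$ is a nef toric Cartier divisor with polytope $Q$ on a complete toric variety.

- **(T1)** Toric varieties are Cohen-Macaulay.
- **(T2)** The cohomology of $\mathcal O(-L)$ lies in degree $\dim Q$. It has a basis of weight vectors with weights $-m$, where $m$ runs over the lattice points in the relative interior of $Q$.
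- **(T3)** The natural morphism $\pi$ onto the projective toric variety of $Q$ satisfies $\pi_*\mathcal O=\mathcal O$ and $R^i\pi_*\mathcal O=0$ for $i>0$.

Fix nef toric Cartier divisors $L_1,\dots,L_c$ on $V$, with polytopes $\Delta_j$ and sections $f_j$. For $J\subseteq[c]=\{1,\dots,c\}$, let $X_{\sigma,J}$ be the subscheme of $V_\sigma$ defined by the $f_j$ with $j\in J$. Put $X_\sigma=X_{\sigma,[c]}$ and $X=X_\emptyset$.

**Definition 1.** The $f_j$ are in **proper position** if each $X_{\sigma,J}\cap O_\sigma$ is empty or has codimension $|J|$ in $O_\sigma$. They are **nondegenerate** if these schemes are also smooth.

Generic sections are nondegenerate, by Bertini's theorem. For a hypersurface, proper position says only that the coefficients of $f$ at the vertices of $\Delta$ are nonzero. We assume proper position throughout. The Calabi-Yau case is $\sum L_j=\sum\widehat D_i$.

### 2.2 Nearly nef divisors

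**Definition 2.** A divisor $\widehat D=\sum a_i\widehat D_i$ with $a_i\in\mathbb Z$ is **nearly nef** if there is a nef $\mathbb Q$-divisor $A=\sum\alpha_i\widehat D_i$ with
$$0\le a_i-\alpha_i\le1\quad\text{for all }i .$$
We fix such an $A$, with polytope $P$, and put $G=\{i:a_i-\alpha_i=1\}$. Thus $\widehat D=\lceil A\rceil+\widehat D_G$.

Deciding whether a divisor is nearly nef is a linear programming problem. Square-free divisors are the case $A=0$. Other examples are the sum of a nef divisor and a square-free divisor, and the round-up of $\sum\langle m,u_i\rangle\widehat D_i$ for any $m\in M_{\mathbb Q}$.

We write $\mathcal O_X(-D)=\mathcal O_V(-\widehat D)\otimes\mathcal O_X$. This is the usual line bundle when $X$ lies in the smooth locus of $V$.

### 2.3 Marked faces and their genera

For $J\subseteq[c]$ and $\sigma\in\Sigma$ define
$$Q_J=P+\sum_{j\in J}\Delta_j,\qquad q(\sigma,J)=\dim Q_J^\sigma-|J| .$$
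We write
$$I\preceq_\sigma J\quad\text{if }I\subseteq J\text{ and }q(\sigma,K)\ge q(\sigma,I)\text{ for all }I\subseteq K\subseteq J .$$

A **marked face** is a pair $\lambda=(J,\Theta)$ with $\Theta$ a nonempty face of $Q_J$. Its **degree** is $q(\lambda)=\dim\Theta-|J|$. A face of a Minkowski sum is uniquely a sum of faces of the summands. Hence, if $\Theta=Q_J^\sigma$, the faces $Q_I^\sigma$ with $I\subseteq J$ depend only on $\lambda$.

**Definition 3.** The **genera** $g(\lambda)$ are the integers determined, by recursion on $|J|$, from
$$\sum_{I\preceq_\sigma J}(-1)^{q(\sigma,I)}g(I,Q_I^\sigma)=\sum_{I\subseteq J}(-1)^{q(\sigma,I)}\ell^*(Q_I^\sigma).\tag{2}$$
The **support** of $\lambda=(J,\Theta)$ is
$$S_\lambda=\{\sigma\in\Sigma:Q_J^\sigma=\Theta,\ J\preceq_\sigma[c]\}.$$

For a hypersurface, (2) gives $g(\emptyset,P^\sigma)=\ell^*(P^\sigma)$ and
$$g(\{1\},P^\sigma+\Delta^\sigma)=\begin{cases}\ell^*(P^\sigma+\Delta^\sigma)-\ell^*(P^\sigma)&\text{if }\dim(P^\sigma+\Delta^\sigma)=\dim P^\sigma,\\ \ell^*(P^\sigma+\Delta^\sigma)&\text{otherwise.}\end{cases}\tag{3}$$

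Since $q(\sigma,J)$ is nonincreasing in $\sigma$, the set $S=S_\lambda\cap\Sigma_G$ is a difference of two subcomplexes of $\Sigma$. For any such difference $S$, let $C^\bullet(S)$ be the complex with basis $S$, with $\sigma$ in degree $|\sigma|$. Its differential is the simplicial coboundary, omitting terms outside $S$. Put
$$b^p(S)=\dim H^p(C^\bullet(S)).$$
These are relative simplicial Betti numbers, with the degree shifted by one. For example, $b^p(\Sigma_G)=\tilde h^{p-1}(\Sigma_G)$.

### 2.4 The puff complex $\mathscr P$

In this subsection $A=0$. The marked face $\lambda_0=(\emptyset,\{0\})$ has degree $0$ and genus $1$. Its support is a subcomplex $\mathcal T\subseteq\Sigma$. We will see in §3.4 that if $g(\lambda)\neq0$, then $g(\lambda)>0$, $q(\lambda)\ge0$ and $S_\lambda\subseteq\mathcal T$.

**Definition 4.** For $\lambda\ne\lambda_0$ with $g(\lambda)>0$, regard $S_\lambda$ as a union of open simplices in the geometric realization of $\mathcal T$, with closure $\overline S_\lambda$. Attach $g(\lambda)$ copies of $\overline S_\lambda\times\mathbb S^{q(\lambda)}$ to $\mathcal T$ along $\overline S_\lambda\times\{*\}$, collapsing the sphere over each point of $\overline S_\lambda\setminus S_\lambda$. The result is the **puff complex** $\mathscr P$. For $D=X\cap\widehat D_G$, let $\mathscr P_D$ be the part lying over $\mathcal T\cap\Sigma_G$.

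Since $\mathscr P_D$ retracts onto $\mathcal T\cap\Sigma_G$, its cellular homology satisfies
$$h_i(\mathscr P_D)=\sum_\lambda g(\lambda)\,b^{\,i+1-q(\lambda)}\big((S_\lambda\cap\Sigma_G)\setminus\{\emptyset\}\big).\tag{4}$$

Consider a Calabi-Yau hypersurface defined by a triangulation of a reflexive polytope $\Delta^\circ$. By (3), a face $\Theta\subseteq\Delta$ of positive dimension has genus $\ell^*(\Theta)$ and degree $\dim\Theta-1$. Its support consists of the simplices interior to the dual face $\Theta^\circ$. For threefolds, we therefore attach two-spheres over vertices, circles over edges, and extra sheets over 2-faces. This is the complex of [1].

For any hypersurface, $\mathcal T$ together with the extra sheets of degree zero is the ravioli complex $\mathscr R$ of [1]. That paper also allows $D$ to contain only some components of a disconnected $X\cap\widehat D_i$. Such a $D$ is specified by a set of vertices of $\mathscr R$. We then let $\mathscr R_D$ be the full subcomplex on those vertices, and $\mathscr P_D$ its union with the spheres attached over it.

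## 3 Computation of Hodge Numbers

Our main result is the following.

**Theorem 5.** *Let $f_1,\dots,f_c$ be in proper position, and let $\widehat D$ be nearly nef. Then all genera are nonnegative, and for every $i$,*
$$\boxed{\;h^i(X,\mathcal O_X(-D))=\sum_\lambda g(\lambda)\,b^{\,i-q(\lambda)}(S_\lambda\cap\Sigma_G)\;}\tag{5}$$
*where the sum runs over all marked faces.*

The sequence $0\to\mathcal O_X(-D)\to\mathcal O_X\to\mathcal O_D\to0$ converts this into a formula for Hodge numbers.

**Corollary 6.** *Suppose also that $X$ lies in the smooth locus of $V$, has dimension $n\ge2$, and has $h^\bullet(\mathcal O_X)=(1,0,\dots,0,1)$. If $\widehat D$ is effective and $D=X\cap\widehat D$ is nonempty, then for $0\le i\le n-1$,*
$$h^i(\mathcal O_D)=\delta_{i,0}-\delta_{i,n-1}+\sum_\lambda g(\lambda)\,b^{\,i+1-q(\lambda)}(S_\lambda\cap\Sigma_G).$$

We first express the left side of (5) through a diagram of complexes. We then construct classes in this diagram, and finally show that they split it.

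### 3.1 The Mayer-Vietoris complex

Choose $\kappa\ge1$ such that the vertices of $P$ lie in $\widetilde M=\kappa^{-1}M$. Let $\widetilde V$ be the toric variety with fan $\Sigma$ and character lattice $\widetilde M$. The map $\phi:\widetilde V\to V$ is the quotient by the finite group $\Gamma=\mathrm{Hom}(\widetilde M/M,\mathbb C^*)$. The $f_j$ remain in proper position on $\widetilde V$. Let $Y_{\sigma,J}\subseteq\widetilde V_\sigma$ be the subscheme defined by the $f_j$ with $j\in J$.

The divisor $\phi^*A$ is Cartier, and we put $\mathcal L=\mathcal O_{\widetilde V}(-\phi^*A)$. Let $\mathcal K(\sigma,J)$ be the $\Gamma$-invariant part of the Čech complex of $\mathcal L|_{Y_{\sigma,J}}$, for the affine cover indexed by the maximal cones of $\Sigma$. Restriction makes $\mathcal K$ a *diagram*, meaning a functor from the poset $\Sigma\times2^{[c]}$ to cochain complexes.

**Lemma 7.** *The total complex of $\bigoplus_{\sigma\in\Sigma_G}\mathcal K(\sigma,J)[-|\sigma|]$ computes the cohomology of $\mathcal O_V(-\widehat D)\otimes\mathcal O_{X_{\emptyset,J}}$.*

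**Proof.** Let $\mathcal I_G$ be the ideal of the union of the toric divisors of $\widetilde V$ indexed by $G$. By Lemma 16(a), the total complex computes the invariant cohomology of $\mathcal L\otimes\mathcal I_G\otimes\mathcal O_{Y_{\emptyset,J}}$.

On the chart of a cone $\tau$, the sheaf $\mathcal L\otimes\mathcal I_G$ is spanned by the characters $m\in\widetilde M$ with $\langle m,u_i\rangle\ge\alpha_i$ for $i\in\tau$, with strict inequality when $i\in G$. The invariant characters are those in $M$. For these, the inequalities say exactly that $\langle m,u_i\rangle\ge a_i$. Hence the invariant part of $\phi_*(\mathcal L\otimes\mathcal I_G)$ is $\mathcal O_V(-\widehat D)$. The $f_j$ are invariant, so taking invariants commutes with imposing their vanishing. ∎

For a diagram $\mathcal F$ on the subsets of $J$, let $\mathrm T_J\mathcal F$ be the total complex of $\bigoplus_{I\subseteq J}\mathcal F(I)$, with $\mathcal F(I)$ in horizontal degree $|I|-|J|$. It contains $\mathcal F(J)$ as a subcomplex.

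**Lemma 8.** *The cohomology of $\mathrm T_J\mathcal K(\sigma,\cdot)$ lies in degree $q(\sigma,J)$ and has dimension $\ell^*(Q_J^\sigma)$. Consequently,*
$$\chi(\mathcal K(\sigma,J))=\sum_{I\subseteq J}(-1)^{q(\sigma,I)}\ell^*(Q_I^\sigma).\tag{6}$$

**Proof.** By Lemma 16(b), the cohomology in degree $i$ is
$$H^{i+|J|}\Big(\widetilde V_\sigma,\ \mathcal L\big(-\textstyle\sum_{j\in J}L_j\big)\Big)^\Gamma .$$
The inverse of this line bundle is nef, with polytope $Q_J^\sigma$. Apply (T2) and retain the weights in $M$. Equation (6) follows by Möbius inversion. ∎

### 3.2 Cohomology of the strata

Let $\pi_J:\widetilde V\to W_J$ be the morphism onto the projective toric variety of $Q_J$, formed with respect to $\widetilde M$. The polytopes $P$ and $\Delta_j$, $j\in J$, are Minkowski summands of $Q_J$. So $\mathcal L$, and the $L_j$ and $f_j$ with $j\in J$, descend equivariantly to $W_J$. For $I\subseteq J$, the map $\pi_I$ factors through $\pi_J$.

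For $\lambda=(J,\Theta)$, let $W_\Theta\subseteq W_J$ be the orbit closure of the face $\Theta$. Let $Z_\lambda\subseteq W_\Theta$ be the subscheme defined by the $f_j$ with $j\in J$.

**Lemma 9.** *(a) We have $\dim Z_\lambda\le q(\lambda)$. In particular, $Z_\lambda$ is empty if $q(\lambda)<0$.*

*(b) If $\Theta=Q_J^\sigma$, then pullback identifies $H^i(Z_\lambda,\mathcal L)^\Gamma$ with $H^i(\mathcal K(\sigma,J))$.*

**Proof.** Each orbit of $W_\Theta$ is the image of an orbit of $\widetilde V$ under a surjection of tori. By proper position, $Z_\lambda$ meets it in codimension $|J|$ or not at all. This proves (a).

By (a) and (T1), the Koszul complex of the $f_j$ on $W_\Theta$ resolves $\mathcal O_{Z_\lambda}$. Its pullback to $\widetilde V_\sigma$ resolves $\mathcal O_{Y_{\sigma,J}}$. Tensor both with $\mathcal L$. By (T3) and the projection formula, pullback is an isomorphism on the cohomology of every term, which proves (b). ∎

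We now define the elementary diagrams. For $\lambda=(I,\Theta)$ put
$$\mathcal U_\lambda=\{(\sigma,J):I\subseteq J,\ Q_I^\sigma\subseteq\Theta\},$$
$$\mathcal U'_\lambda=\{(\sigma,J)\in\mathcal U_\lambda:q(\sigma,K)<q(\lambda)\text{ for some }I\subseteq K\subseteq J\}.$$
Both sets are upward closed, and
$$\mathcal U_\lambda\setminus\mathcal U'_\lambda=\{(\sigma,J):Q_I^\sigma=\Theta,\ I\preceq_\sigma J\}.\tag{7}$$

Let $\mathcal E_\lambda$ be the diagram with a generator $e$ of degree $q(\lambda)$ at each point of $\mathcal U_\lambda$, and a further generator $e'$ with $de'=e$ at each point of $\mathcal U'_\lambda$. Transition maps send $e$ to $e$ and $e'$ to $e'$. Then $\mathcal E_\lambda$ maps quasi-isomorphically onto the diagram that equals $\mathbb C[-q(\lambda)]$ on the set (7) and vanishes elsewhere.

**Proposition 10.** *There are vector spaces $H_\lambda$ of dimension $g(\lambda)$ and a morphism of diagrams*
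$$\Phi:\ \mathcal E:=\bigoplus_\lambda H_\lambda\otimes\mathcal E_\lambda\longrightarrow\mathcal K$$
*that is a quasi-isomorphism at every $(\sigma,J)$.*

Theorem 5 follows at once. By (7), the total complex of Lemma 7 with $J=[c]$ is then quasi-isomorphic to
$$\bigoplus_\lambda H_\lambda\otimes C^\bullet(S_\lambda\cap\Sigma_G)[-q(\lambda)].$$

### 3.3 Proof that the diagram splits

We need two lemmas. The first constructs the morphisms.

**Lemma 11.** *For every class in $H^{q(\lambda)}(Z_\lambda,\mathcal L)^\Gamma$ there is a morphism $\mathcal E_\lambda\to\mathcal K$ that sends $e$ to a cocycle representing the pullback of that class.*

**Proof.** Write $\lambda=(I,\Theta)$. For $(\sigma,J)\in\mathcal U_\lambda$, the map $\pi_I$ sends $Y_{\sigma,J}$ into $Z_\lambda$. If $(\sigma,J)\in\mathcal U'_\lambda$, choose $K$ as in the definition of that set. The map then factors as
$$Y_{\sigma,J}\longrightarrow Z_{(K,Q_K^\sigma)}\longrightarrow Z_\lambda,$$
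and the middle term has dimension less than $q(\lambda)$, by Lemma 9(a).

Let $Z'\subseteq Z_\lambda$ be the scheme-theoretic image of the disjoint union of the $Y_{\sigma,J}$ with $(\sigma,J)\in\mathcal U'_\lambda$. It is $\Gamma$-stable, and is empty or has dimension less than $q(\lambda)$. Hence $H^{q(\lambda)}(Z',\mathcal L)=0$.

Cover $W_I$ by the affine charts of the vertices $Q_I^\tau$, indexed with repetitions by the maximal cones $\tau$ of $\Sigma$. Čech cochains for this cover pull back to Čech cochains on $\widetilde V$, compatibly with restriction. Represent the class by an invariant cocycle $\xi$. Choose an invariant cochain $\eta$ on $Z'$ with $d\eta=\xi|_{Z'}$. Then $e\mapsto\pi_I^*\xi$ and $e'\mapsto\pi_I^*\eta$ define the required morphism. ∎

The second lemma is the counterpart of Lemma 8 for the elementary diagrams.

**Lemma 12.** *Let $\lambda=(I,\Theta)$ with $I\subsetneq J$, and fix $\sigma$.*

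*(a) The cohomology of $\mathrm T_J\mathcal E_\lambda(\sigma,\cdot)$ lies in degree $q(\sigma,J)$.*

*(b) At least one of $\mathrm T_J\mathcal E_\lambda(\sigma,\cdot)$ and $\mathcal E_\lambda(\sigma,J)$ is acyclic.*

**Proof.** If $\Theta\ne Q_I^\sigma$, both complexes are acyclic by (7). Otherwise, for $B\subseteq J\setminus I$ put
$$\rho(B)=\dim Q_{I\cup B}^\sigma-\dim Q_I^\sigma .$$
The dimension of a Minkowski sum is that of the sum of the direction spaces of its summands. So $\rho$ is nondecreasing and submodular, with $\rho(\emptyset)=0$.

The relation $I\preceq_\sigma I\cup B$ holds exactly when $B$ belongs to the simplicial complex
$$\mathcal M=\{B\subseteq J\setminus I:\rho(B')\ge|B'|\text{ for all }B'\subseteq B\}.$$
Thus $\mathrm T_J\mathcal E_\lambda(\sigma,\cdot)$ is quasi-isomorphic to the augmented cochain complex of $\mathcal M$, with $B$ placed in degree $\dim Q_I^\sigma+|B|-|J|$. By Lemma 17, its cohomology occurs only at $|B|=\rho(J\setminus I)$. This is degree $q(\sigma,J)$, which proves (a).

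If $I\preceq_\sigma J$, then $\mathcal M$ is the full simplex on a nonempty set, so $\mathrm T_J\mathcal E_\lambda(\sigma,\cdot)$ is acyclic. If not, $\mathcal E_\lambda(\sigma,J)$ is acyclic by (7). This proves (b). ∎

**Proof of Proposition 10, and hence of Theorem 5.** We choose the spaces $H_\lambda$ by recursion on $|J|$. For $\lambda=(J,Q_J^\sigma)$, take the sum, inside $H^{q(\lambda)}(Z_\lambda,\mathcal L)^\Gamma$, of the pullbacks of the spaces $H_{(I,Q_I^\sigma)}$ with
$$I\subsetneq J,\qquad I\preceq_\sigma J,\qquad q(\sigma,I)=q(\lambda).$$
This subspace depends only on $\lambda$, and we let $H_\lambda$ be a complement to it. Applying Lemma 11 to a basis of each $H_\lambda$ defines $\Phi$.

Fix $\sigma$ and suppress it from the diagrams. Assume inductively that $\Phi$ is a quasi-isomorphism at every proper subset of $J$, and put $q=q(\sigma,J)$. Let $\mathcal E'$ be the sum of those summands of $\mathcal E$ that are marked by proper subsets of $J$. For $I\subsetneq J$ we have $\mathcal E'(I)=\mathcal E(I)$, so $\mathcal E'(I)\to\mathcal K(I)$ is a quasi-isomorphism.

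Consider the commutative square
$$\begin{array}{ccc}H^q(\mathrm T_J\mathcal E')&\longrightarrow&H^q(\mathrm T_J\mathcal K)\\ \downarrow&&\downarrow\\ H^q(\mathrm T_J\mathcal E'/\mathcal E'(J))&\longrightarrow&H^q(\mathrm T_J\mathcal K/\mathcal K(J)).\end{array}$$
The bottom arrow is an isomorphism, because the quotients involve only proper subsets of $J$. The left arrow is injective on each summand, by Lemma 12(b): either its source vanishes, or it is induced by taking the quotient by an acyclic subcomplex. Therefore the top arrow is injective.

Let $\mathcal N$ be the cone of $\mathcal E'\to\mathcal K$. By Lemmas 8 and 12(a), both $\mathrm T_J\mathcal E'$ and $\mathrm T_J\mathcal K$ have cohomology only in degree $q$. The injectivity just proved shows that the same holds for $\mathrm T_J\mathcal N$. Since $\mathcal N(I)$ is acyclic for $I\subsetneq J$, the inclusion $\mathcal N(J)\to\mathrm T_J\mathcal N$ is a quasi-isomorphism. It follows that
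$$H^i(\mathcal E'(J))\longrightarrow H^i(\mathcal K(J))$$
is bijective for $i<q$ and injective for $i=q$.

For $i>q$ both sides vanish. The left side vanishes because $I\preceq_\sigma J$ implies $q(\sigma,I)\le q$, and the right side vanishes by Lemma 9.

The remaining summands of $\mathcal E(J)$ contribute exactly $H_{(J,Q_J^\sigma)}$, in degree $q$. By construction and Lemma 9(b), this space is a complement to the image of $H^q(\mathcal E'(J))$. So $\Phi$ is a quasi-isomorphism at $J$, and the induction is complete.

Finally, take Euler characteristics at $(\sigma,J)$ and use (6). The numbers $\dim H_\lambda$ satisfy the recursion (2), so they equal the genera. ∎

### 3.4 Square-free divisors of $n$-folds

Now take $A=0$ and $\kappa=1$. Suppose $g(\lambda)\ne0$. Then $H_\lambda\neq0$, so $q(\lambda)\ge0$. For $\sigma\in S_\lambda$, Proposition 10 embeds $H_\lambda$ in the cohomology of $\mathcal O_{X_\sigma}$, so $X_\sigma$ is nonempty. Lemma 9(a) then gives $q(\sigma,K)\ge0$ for all $K$, that is, $\sigma\in\mathcal T$. This justifies Definition 4.

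**Theorem 13.** *In every dimension, $h^i(\mathcal O_D)=h_i(\mathscr P_D)$ for all $i$ in each of the following cases.*

*(a) $X$ is a complete intersection in proper position, and $D=X\cap\widehat D_G$.*

*(b) $X$ is a nondegenerate hypersurface, and $D$ is the reduced union of any collection of connected components of the divisors $X\cap\widehat D_i$.*

*In particular, (1) holds with $k(D)=0$ for every square-free $D$.*

**Proof.** (a) By Lemma 16(a), the sheaves $\mathcal O_{X_\sigma}$ with $\emptyset\ne\sigma\in\Sigma_G$ resolve $\mathcal O_D$. Apply Proposition 10 and compare with (4).

(b) Let $\sigma\in\mathcal T$ and $\Theta=\Delta^\sigma$. If $\dim\Theta\ge2$, Proposition 10 gives $h^0(\mathcal O_{X_\sigma})=1$, so $X_\sigma$ is connected. If $\dim\Theta=1$, then $Z_{(\{1\},\Theta)}$ consists of $\ell^*(\Theta)+1$ reduced points. By Lemma 9(b), their preimages are the connected components of $X_\sigma$, and each has $h^\bullet(\mathcal O)=(1,0,\dots,0)$. Matching these points with the sheets of $\mathscr R$ identifies the cells $s$ of $\mathscr R$ with the connected components $X_s$ of the strata.

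The sheaves $\mathcal O_{X_s}$ with $s\in\mathscr R_D$ resolve $\mathcal O_D$. Indeed, near a point $x$ this complex is the one in (a), with $G$ the set of indices whose chosen components pass through $x$. That complex resolves a reduced scheme, because the $X\cap\widehat D_i$ are Cohen-Macaulay and generically reduced.

For a cell $s$ over $\sigma$, map
$$\mathbb C\ \oplus\bigoplus_{q(\lambda)\ge1}H_\lambda\otimes\mathcal E_\lambda(\sigma,\{1\})$$
to the Čech complex of $\mathcal O_{X_s}$, using constant functions and the restriction of $\Phi$. These maps are compatible with restriction between cells. They are quasi-isomorphisms by Proposition 10 when $\dim\Delta^\sigma\ge2$. When $\dim\Delta^\sigma=1$, the cohomology of both sides is $\mathbb C$, spanned by the constants.

Passing to total complexes gives the cochain complex of $\mathscr R_D$, together with $g(\lambda)$ shifted copies of the cochain complex of $S_\lambda\cap\mathscr R_D$ for each $\lambda$ of positive degree. This computes the cohomology of $\mathscr P_D$, as in (4). ∎

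## 4 Interpretation and Examples

### 4.1 Complete intersections

Two examples with known answers show how the formula works.

First let $X\subset\mathbb P^5$ be the intersection of two cubics, and let $D$ be the sum of all six coordinate divisors. Then $\mathcal T$ is the 2-skeleton of a 5-simplex, with $h_2(\mathcal T)=10$. By (2), its 6 vertices, 15 edges and 20 triangles carry marked faces with $(q,g)=(2,5)$, $(1,10)$ and $(0,8)$, respectively. Hence
$$h^2(\mathcal O_D)=10+30+150+160=350,$$
in agreement with $h^0(\mathcal O_X(6))-1=462-112+1-1$.

Next let $X\subset\mathbb P^1\times\mathbb P^2\times\mathbb P^2$ have degrees $(1,3,0)$ and $(1,0,3)$. Let $\widehat D_1$ be a toric fibre over $\mathbb P^1$. Take $A=a\widehat D_1$ with $a\ge1$ and $G=\{1\}$, so that $D=(a+1)D_1$. The pairs $(q,g)$ are:

| | $J=\emptyset$ | $J=\{1\}$ or $\{2\}$ | $J=\{1,2\}$ |
|---|---|---|---|
| $\sigma=\emptyset$ | $(1,a-1)$ | $(2,a)$ | $(3,a+1)$ |
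| $\sigma=\{1\}$ | $(0,1)$ | $(1,1)$ | $(2,1)$ |

Each of these marked faces has a support meeting $\Sigma_G$ in a single cone, and so contributes $g$ in degree $q+|\sigma|$. Corollary 6 gives $h^\bullet(\mathcal O_D)=(a+1)(1,2,1)$, as expected for a thickened abelian surface fibre.

### 4.2 Example with $h^{1,1}=491$

Take the reflexive simplex $\Delta^\circ$ of [1, §4.2], with vertices
$$v_0=(-1,-1,-1,-1),\quad v_1=(-1,-1,-1,83),\quad v_2=(-1,-1,6,-1),$$
$$v_3=(-1,2,-1,-1),\quad v_4=(1,-1,-1,-1).$$
Choose any fine regular star triangulation, and let $X$ be a generic anticanonical hypersurface. Write $t_i$ for the last coordinate of $u_i$. For any $G\subseteq\{i:3\mid t_i\}$, consider
$$\widehat D=\sum_i\lceil t_i/3\rceil\,\widehat D_i+\widehat D_G .$$
This divisor is effective, since $t_i\ge-1$, and it has multiplicity $28$ at $v_1$. It is nearly nef with $P=\{-m\}$, where $m=(0,0,0,\tfrac13)$.

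No vertex of $\Delta^\circ$ has last coordinate divisible by $3$. Hence no proper face of $\Delta-m$ contains a lattice point, and neither does $P$. The only marked face of nonzero genus is therefore $(\{1\},\Delta-m)$, with degree $3$ and support $\{\emptyset\}$.

Its genus counts the $p\in M$ whose pairings $y_k=\langle p,v_k\rangle$ satisfy
$$y_0,y_2,y_3,y_4\ge0,\qquad y_1\ge-28 .$$
These pairings obey
$$y_0+y_1+12y_2+28y_3+42y_4=0,\qquad y_1\equiv y_0\pmod{84}.$$
If $p\ne0$, the first relation gives $y_1<0$ and $y_1\le-y_0$. The second then gives $y_1\le y_0-84$. Adding, we find $y_1\le-42$, a contradiction. So the genus is $1$, and Corollary 6 yields
$$h^\bullet(\mathcal O_D)=(1,0,0)\quad\text{for every such }G .$$

The 2-face spanned by $v_0,v_1,v_2$ alone contains $28+24+\dots+4=112$ lattice points with last coordinate divisible by $3$. Thus $X$ carries at least $2^{112}$ non-reduced rigid divisors. Their classes are distinct, because each has $h^0(\mathcal O_X(D))=1$.

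### 4.3 Dependence on the defining equation

The right side of (5) does not involve the coefficients of the $f_j$. For hypersurfaces this independence extends somewhat further.

**Proposition 14.** *Let $c=1$ and $L=L_1$. Suppose $\widehat D+L$ is nearly nef with respect to $A=A'+\epsilon L$, where $A'$ is nef and $\epsilon>0$. Then the image of*
$$f:H^i(V,\mathcal O(-\widehat D-L))\longrightarrow H^i(V,\mathcal O(-\widehat D))$$
*is the sum of the images of multiplication by all monomial sections of $L$. In particular, $h^\bullet(\mathcal O_X(-D))$ is the same for all $f$ in proper position.*

**Proof.** Apply §3 to $\widehat D+L$. We have $\dim(P^\sigma+\Delta^\sigma)=\dim P^\sigma$ for all $\sigma$. So $\mathcal E_\lambda(\sigma,\{1\})$ is acyclic whenever $\lambda$ is marked by $\emptyset$. By Lemma 7 and Proposition 10, restriction to $X$ vanishes on $H^i(\mathcal O(-\widehat D-L))$. This space therefore equals $f\cdot H^i(\mathcal O(-\widehat D-2L))$. For every section $s$ of $L$ we obtain
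$$s\cdot H^i(\mathcal O(-\widehat D-L))=fs\cdot H^i(\mathcal O(-\widehat D-2L))\subseteq f\cdot H^i(\mathcal O(-\widehat D-L)).$$
The reverse inclusion is clear. The last assertion follows from the long exact sequence of $X\subset V$. ∎

In the Calabi-Yau case, this covers a nef $\mathbb Q$-divisor plus a boundary whose coefficients lie in any one interval $[t,t+1]$ with rational $t>-1$. The interval $[0,2]$ is too long.

**Proposition 15.** *There is a smooth toric fourfold, with a toric divisor $\widehat E$, whose smooth nondegenerate anticanonical hypersurfaces realize each of the values*
$$h^\bullet(\mathcal O_{2E})=(2,0,0),\quad(3,1,0),\quad(4,2,0).$$
*In each case $E$ is a rigid prime divisor.*

**Proof.** Let $B=(\mathbb P^1)^3$. Let $V\to B$ be the $\mathbb P^1$-bundle with fibre coordinates $z,e$ of base degrees $(0,0,0)$ and $(2,-1,-1)$. Its anticanonical sections are
$$z^2F_0+zeF_1+e^2F_2,$$
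with $F_0,F_1,F_2$ of degrees $(4,1,1)$, $(2,2,2)$ and $(0,3,3)$. Regard $F_0$ as a $2\times2$ matrix of binary quartics.

For $k=2,3,4$, require these quartics to lie in a basepoint-free space of dimension $k$. The resulting linear system on $V$ is basepoint free. Its general member is therefore smooth and nondegenerate, and its four quartics span the chosen space.

Let $\widehat E=\{e=0\}\cong B$, so that $E=\{F_0=0\}\subset B$. Since $\mathcal O_B(-4,-1,-1)$ has no cohomology, $h^\bullet(\mathcal O_E)=(1,0,0)$. The conormal bundle of $E$ in $X$ has the resolution
$$0\to\mathcal O_B(-6,0,0)\xrightarrow{F_0}\mathcal O_B(-2,1,1)\to\mathcal O_E(-E)\to0 .$$
The first two terms have cohomology only in degree one, of dimensions $5$ and $4$. The induced map evaluates a linear functional on the four quartics, so it has rank $k$. Thus $h^\bullet(\mathcal O_E(-E))=(5-k,4-k,0)$.

The sequence $0\to\mathcal O_E(-E)\to\mathcal O_{2E}\to\mathcal O_E\to0$ now gives $h^\bullet(\mathcal O_{2E})=(6-k,4-k,0)$. ∎

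## 5 Conclusions

We have computed the cohomology of $\mathcal O_X(-D)$ for nearly nef divisors on nef complete intersections in toric varieties. The calculation requires only lattice point counts and simplicial cohomology. For square-free divisors it shows that the puff complex gives the Hodge numbers in every dimension and codimension, with no correction term.

Some cases remain open. In codimension greater than one, we have treated only restrictions of toric divisors, and not arbitrary unions of their components. We have also assumed that the defining divisors $L_j$ are nef. Finally, Proposition 15 shows that a formula for all effective divisors would have to use genericity of the equations in an essential way.

On the physical side, non-reduced rigid divisors can be very numerous, as §4.2 shows. It would be useful to know whether any of them contribute to the superpotential.

## A Mayer-Vietoris and Koszul Complexes

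We use the notation of §3.1. All differentials below are alternating sums of restriction maps.

**Lemma 16.** *The following sequences on $\widetilde V$ are exact.*

*(a)*
$$0\to\mathcal I_G\otimes\mathcal O_{Y_{\emptyset,J}}\to\mathcal O_{Y_{\emptyset,J}}\to\bigoplus_{\sigma\in\Sigma_G,\,|\sigma|=1}\mathcal O_{Y_{\sigma,J}}\to\bigoplus_{\sigma\in\Sigma_G,\,|\sigma|=2}\mathcal O_{Y_{\sigma,J}}\to\cdots$$

*(b)*
$$0\to\mathcal O_{\widetilde V_\sigma}\big(-\textstyle\sum_{j\in J}L_j\big)\to\mathcal O_{Y_{\sigma,\emptyset}}\to\displaystyle\bigoplus_{j\in J}\mathcal O_{Y_{\sigma,\{j\}}}\to\cdots\to\mathcal O_{Y_{\sigma,J}}\to0 .$$

**Proof.** By proper position, $Y_{\sigma,J}$ is empty or has codimension $|J|$ in $\widetilde V_\sigma$. By (T1), the $f_j$ with $j\in J$ form a regular sequence on $\widetilde V_\sigma$ along their common zeros. Their Koszul complex therefore resolves $\mathcal O_{Y_{\sigma,J}}$, and
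$$\mathcal Tor_i^{\widetilde V}(\mathcal O_{\widetilde V_\sigma},\mathcal O_{Y_{\emptyset,J}})=0\qquad(i>0).\tag{8}$$

(a) For $J=\emptyset$ this is the toric Mayer-Vietoris sequence of [1, Appendix A]. To check it, fix the chart of a cone $\tau$ and a weight $m\in\tau^\vee\cap\widetilde M$. After the first term, the weight-$m$ part is the augmented cochain complex of the simplex on
$$\{i\in\tau\cap G:\langle m,u_i\rangle=0\}.$$
This is acyclic unless the set is empty, which happens exactly when the character $m$ lies in $\mathcal I_G$.

For general $J$, break this finite sequence into short exact sequences, starting from the right. By (8), each of them remains exact after tensoring with $\mathcal O_{Y_{\emptyset,J}}$.

(b) Let $\mathcal C_J$ be the sequence with its first term removed. For $j\notin J$, the complex $\mathcal C_{J\cup\{j\}}$ is the total complex of the surjection $\mathcal C_J\to\mathcal C_J\otimes\mathcal O_{Y_{\emptyset,\{j\}}}$. Since $f_j$ is a nonzerodivisor on every term of $\mathcal C_J$, the kernel is $\mathcal C_J(-L_j)$. Induction on $|J|$ finishes the proof. ∎

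## B A Vanishing Lemma for Matroids

**Lemma 17.** *Let $\rho$ be an integer-valued, nondecreasing, submodular function on the subsets of a finite set $\Omega$, with $\rho(\emptyset)=0$. Let*
$$\mathcal M=\{B\subseteq\Omega:\rho(B')\ge|B'|\text{ for all }B'\subseteq B\}.$$
*Then the augmented cochain complex of $\mathcal M$, with $B$ in degree $|B|$, has no cohomology outside degree $\rho(\Omega)$.*

**Proof.** We use two published results. By the theorem of Edmonds and Rota [18, §11.1], $\mathcal M$ is the family of independent sets of a matroid, with rank function
$$\mathrm{rk}(B)=\min_{B'\subseteq B}\big(\rho(B')+|B\setminus B'|\big).$$
The independence complex of a matroid is pure and shellable [19], so its augmented cohomology lies in degree $\mathrm{rk}(\Omega)$. If $\mathrm{rk}(\Omega)=\rho(\Omega)$, we are done.

Otherwise, the minimum defining $\mathrm{rk}(\Omega)$ is attained at a proper subset $B'$. For $x\in\Omega\setminus B'$ we have
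$$\mathrm{rk}(\Omega\setminus\{x\})\le\rho(B')+|\Omega\setminus B'|-1<\mathrm{rk}(\Omega).$$
So $x$ belongs to every basis. Then $\mathcal M$ is a cone with apex $x$, and all of its augmented cohomology vanishes. ∎
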